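\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{geometry,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\So}{\mathcal S_0}
\newcommand{\vt}{\vartheta}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\sT}{\sigma_{\mathrm T}}
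\newcommand{\sE}{\sigma_{\mathrm T}^{\mathrm{ess}}}
\newcommand{\sP}{\sigma_{\mathrm p}}

\begin{document}
\title[The Taylor spectrum on buildings]{The Taylor spectrum of transfer operators on compact quotients of Euclidean buildings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we compute the Taylor spectrum of the commuting transfer operators that Hilgert, Kahl and Weich attached to a compact quotient of a thick Euclidean building.
It is the union of a finite set and the part $|z_1\cdots z_n|\le\vt$ of the closed unit polydisc, and the latter is exactly the essential Taylor spectrum.
On their Lipschitz space we prove this for all $\vt$ in rank at most two, and for $\vt\ge 1/q$ in every rank, where $q+1$ is the minimal thickness. On a natural larger Lipschitz space we prove it for all $\vt$ in every rank.
On both spaces we also determine all joint eigenfunctions in the region $\min_i|z_i|>\vt$.
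\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The dynamical resonances of an expanding or hyperbolic system appear as isolated eigenvalues of a transfer operator on a suitable Banach space. Which of them a given space can detect is decided by the essential spectrum. For a single map this is well understood. On Lipschitz functions over a subshift of finite type the essential spectrum is a disc whose interior consists of eigenvalues \cite[Chapter~10]{PP90}. For smooth expanding maps the essential spectral radius was computed by Collet and Isola \cite{CI91} and by Gundlach and Latushkin \cite{GL03}.

For actions of higher rank one needs a joint spectrum. Guedes Bonthonneau, Guillarmou, Hilgert and Weich \cite{BGHW} defined resonances of Anosov actions through the Taylor spectrum \cite{Tay70}; see \cite{BLW26,Mor26} for recent developments. A Perron--Frobenius theorem for commuting Ruelle operators on higher rank graphs is proved in \cite{FHKP}. Our starting point is the work of Hilgert, Kahl and Weich \cite{HKW}, who constructed resonances for the Weyl chamber dynamics on compact quotients of Euclidean buildings, a system close to the one studied by Mozes \cite{Moz95}. They obtain an upper bound for the essential Taylor spectrum. We know of no lower bound in rank at least two, and of no description of the spectrum below their threshold.

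We use the setting of \cite{HKW}. Let $\Delta$ be a locally finite, strongly regular Euclidean building of irreducible type and rank $n$. Let $\pr\colon\Delta\to\cC$ be a type-preserving covering of a finite simplicial complex, so that $\cC$ is a \emph{compact local building}. We write $q+1$ for the smallest number of chambers containing a panel and assume that $\cC$ is \emph{thick}, i.e., $q\ge2$. (For a thin building the phase space is finite.) The phase space $X$ consists of the \emph{sectors} in $\cC$, the locally injective type-rotating morphisms from the fundamental sector $\So$ to $\cC$. A dominant coweight $\mu$ acts on it by $\sigma_\mu s=s(\,\cdot+\mu)$. All fibers of $\sigma_\mu$ have the same cardinality $M_\mu$, and the transfer operators are
\[
\cL_\mu\varphi(s)=\frac1{M_\mu}\sum_{\sigma_\mu s'=s}\varphi(s').
\]
The fundamental coweights $\varpi_1,\dots,\varpi_n$ identify the dominant coweights with $\NN_0^n$. We put $\cL_i=\cL_{\varpi_i}$ and $\cL=(\cL_1,\dots,\cL_n)$, and we identify a character $\chi$ of $\NN_0^n$ with the point $z=(\chi(\varpi_i))_i\in\CC^n$.

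Fix $0<\vt<1$. In \cite{HKW} two sectors have distance $\vt^k$, where $k$ is the least $\ell^1$-norm of a dominant coweight at which their lifts differ. We denote the resulting Lipschitz space, called $\cF_\vt$ there, by $\cF^1_\vt$. Using the $\ell^\infty$-norm instead, as is customary for higher rank graphs \cite{KP03}, gives a space $\cF^\infty_\vt\supseteq\cF^1_\vt$, which is strictly larger for $n\ge2$. Both contain the finite-dimensional invariant space $V$ of functions that depend only on the restriction of a sector to the fundamental chamber. Let $\cR$ be the finite set of joint eigenvalues of $\cL$ on $V$, and put
\[
D_\vt=\{z\in\CC^n : |z_i|\le1\text{ for all }i,\ |z_1\cdots z_n|\le\vt\}.
\]
The main result of \cite{HKW} says that outside $D_\vt$ the Taylor spectrum $\sT(\cL)$ on $\cF^1_\vt$ is contained in the joint point spectrum $\sP(\cL)$, and that it can be computed there on a finite-dimensional space.

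Our main theorem identifies the whole Taylor spectrum, together with its essential part $\sE(\cL)$. To state it, let $E_\vt$ be the set of $z\in D_\vt$ such that $\prod_{j\in J}|z_j|\ge\vt$ for every proper subset $J\subsetneq\{1,\dots,n\}$ with $|z_j|>\vt$ for all $j\in J$. This set contains every point of $D_\vt$ with $|z_1\cdots z_n|=\vt$.

\begin{thm}\label{thm:main}
Let $\cC$ be a thick compact local building of rank $n$ and $0<\vt<1$. Then
\begin{equation}\label{eq:main}
\sE(\cL)=D_\vt\qquad\text{and}\qquad\sT(\cL)=D_\vt\cup\cR
\end{equation}
holds in each of the following cases:
\begin{enumerate}[(i)]
\item on $\cF^1_\vt$, for every $\vt$, if $n\le2$;
\item on $\cF^1_\vt$, for every $n$, if $\vt\ge1/q$;
\item on $\cF^\infty_\vt$, for every $n$ and every $\vt$.
\end{enumerate}
On $\cF^1_\vt$ one has, for every $n$ and $\vt$, that $E_\vt\subseteq\sE(\cL)\subseteq D_\vt$ and $\sT(\cL)=\sE(\cL)\cup\cR$.
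\end{thm}

We do not know whether \eqref{eq:main} holds on $\cF^1_\vt$ when $n\ge3$ and $\vt<1/q$. Our second theorem has no such restriction. It shows that for joint eigenfunctions the condition $|z_1\cdots z_n|>\vt$ of \cite{HKW} can be relaxed to a condition on each coordinate separately, and that the new threshold is optimal.

\begin{thm}\label{thm:point}
Let $\cC$ be a thick compact local building and $0<\vt<1$. The following holds on both $\cF^1_\vt$ and $\cF^\infty_\vt$.
\begin{enumerate}[(i)]
\item If $\min_i|z_i|>\vt$, then every generalized joint eigenfunction for $z$ lies in $V$. In particular, $\sP(\cL)$ and $\cR$ coincide in this region.
\item If $\max_i|z_i|<\vt$, then $z$ is a joint eigenvalue of infinite multiplicity.
\end{enumerate}
\end{thm}

Thus in rank $n\ge2$, unlike in rank one, the Taylor spectrum contains open sets without any joint eigenvalue. The threshold of \cite{HKW} for the inclusion $\sT\subseteq\sP$ therefore cannot be lowered, and the inclusion already fails on the threshold itself (Corollary~\ref{cor:sharp}). We also obtain the essential spectrum of every single operator $\cL_\mu$ (Corollary~\ref{cor:single}).

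The lower bounds come from pairing explicit cochains of the Koszul complex with explicit functionals. The functionals are alternating sums over small apartments of the building at infinity, that is, Solomon--Tits cycles. The cochains are built from a geometric substitute for a generic (Gelfand--Graev) character, so no group action on $\Delta$ is needed. Two devices are borrowed from the theory of a single map: summing the pullbacks of a function in the kernel of the transfer operator, as in \cite{PP90,CI91}, and localizing test functions near the preimages of a nonperiodic point, in the spirit of \cite{GL03}. The upper bound and the pairing of preimages behind it are due to \cite{HKW}. We include short proofs that cover both spaces.

The article is organized as follows. Section~\ref{sec:setting} collects the geometry of charts and of the building at infinity. In Section~\ref{sec:dyn} we study the inverse branches of the shifts and construct the small apartments. Section~\ref{sec:transfer} contains the proof of Theorem~\ref{thm:point} and the construction of the test functions. In Section~\ref{sec:joint} we insert them into the Koszul complex and prove Theorem~\ref{thm:main}.

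\section{General Setting}\label{sec:setting}

\subsection{Notation}

Let $\EE$ be the Euclidean Coxeter complex of the root system of $\Delta$ and $I=\{1,\dots,n\}$. We use the values $x_i$ of the simple roots as coordinates on $\EE$. Then $\varpi_i$ is the $i$-th unit vector, the coweight lattice is $\ZZ^n$, and $\So=[0,\infty)^n$. The fundamental chamber $C_0$ lies in the simplex spanned by $0,\varpi_1,\dots,\varpi_n$. We write $W_0$ for the finite Weyl group, $\tau_i$ for its simple reflections, $\ell$ for its length function and $w_0$ for its longest element.

Inequalities between vectors are meant coordinatewise, and $\nu=\nu^+-\nu^-$ is the decomposition into positive and negative parts. For $J\subseteq I$ let $\nu_J$ be obtained from $\nu$ by setting the coordinates outside $J$ to zero. We put $\rho=(1,\dots,1)$, $\NN_0^J=\{\mu_J:\mu\in\NN_0^n\}$ and $z^\nu=\prod_i z_i^{\nu_i}$.

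Half-spaces are always closed and bounded by a wall. The \emph{hull} of a set is the intersection of the half-spaces containing it. A convex subcomplex of $\EE$ equals its hull.

\subsection{Charts and their Extensions}

We give $\Delta$ its complete system of apartments.

\begin{defi}[Charts and Embeddings]
A \emph{chart} is a type-rotating isomorphism $\Phi$ from $\EE$ onto an apartment of $\Delta$. An \emph{embedding} of a subcomplex of $\EE$ is the restriction of a chart. The vertices $\Phi(0)$ are called \emph{good}. For $w\in W_0$ we write $\Phi[w]$ for the chamber at infinity of $\Phi(w\So)$.
\end{defi}

We rely on the following standard facts; see also \cite[Section~5.1]{HKW}.
\begin{enumerate}[(B1)]
\item The building $\Delta$ is a CAT(0) space and charts are isometric \cite[Theorem~11.16]{AB08}.
\item A map from a set of chambers of $\EE$ to the chambers of $\Delta$ that preserves Weyl distances, up to a fixed type-rotating permutation, extends to a chart \cite[Theorem~5.73]{AB08}.
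\item The sectors in $\Delta$ are the embeddings of $\So$ \cite[Proposition~1.1]{Moz95}. For every good vertex $x$ and every chamber at infinity $\omega$ there is exactly one sector $s_{x,\omega}$ with base point $x$ representing $\omega$ \cite[Lemma~11.75]{AB08}.
\item The set $\Omega$ of chambers at infinity is a spherical building whose apartments are the sets $\{\Phi[w]:w\in W_0\}$ \cite[Theorem~11.79]{AB08}. It is labeled so that $\Phi[w]$ and $\Phi[w\tau_i]$ are $i$-adjacent. If $\omega,\omega'$ are $i$-adjacent, then $s_{x,\omega}$ and $s_{x,\omega'}$ agree on the face $\{x_i=0\}$ of $\So$, by uniqueness of geodesic rays.
\end{enumerate}

Two charts that agree at a point of $\ZZ^n$ have the same type permutation, so the set $\{\Phi=\Phi'\}$ is a subcomplex. By (B1) it is convex, and hence an intersection of half-spaces. Every root is monotone for the order $\le$. So if the set contains $x$ and $y$, it contains every $u$ with $x\le u\le y$.

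\begin{lem}\label{lem:count}
Let $Y\subseteq\EE$ be a convex union of chambers and $t$ an embedding of $Y$.
\begin{enumerate}[(i)]
\item Let $D\not\subseteq Y$ be a chamber adjacent to a chamber $D_0\subseteq Y$. Taking the image of $D$ is a bijection from the embeddings of the hull of $Y\cup D$ that extend $t$ onto the chambers other than $t(D_0)$ that contain $t(D\cap D_0)$.
\item Let $Y'\supseteq Y$ be a convex union of chambers such that exactly $m<\infty$ walls meet the interior of $Y'$ but not that of $Y$. The number of extensions of $t$ to $Y'$ is finite, is at least $q^m$, and depends on $t$ only through its type permutation. Hence a uniformly chosen extension to $Y'$ restricts to a uniformly distributed extension on every intermediate convex union of chambers.
\item For every chart $\Phi$ and half-space $Y$ there is a chart $\Phi'$ with $\{\Phi=\Phi'\}=Y$.
\end{enumerate}
\end{lem}

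\begin{proof}
(i) The set $Y$ lies on one side of the wall between $D_0$ and $D$. A minimal gallery from a chamber of $Y$ to $D_0$ therefore stays minimal when $D$ is appended. So each of the listed images for $D$ preserves Weyl distances, and (B2) gives an extension. Two charts agreeing on $Y\cup D$ agree on its hull.

(ii) If $Y'\ne Y$, choose $D\subseteq Y'$ as in (i). Exactly one wall meets the interior of the hull of $Y\cup D$ but not that of $Y$. By (i) and regularity, the number of extensions to this hull is at least $q$ and depends only on the type permutation. Now use induction on $m$.

(iii) Apply (i) to $\Phi|_Y$ and choose an image of $D$ different from $\Phi(D)$. The set $\{\Phi=\Phi'\}$ is an intersection of half-spaces that contains $Y$ but not $D$, so it equals $Y$.
\end{proof}

\begin{lem}\label{lem:glue}
Let $\Phi$ be a chart and $s$ a sector in $\Delta$ with $s|_{C_0}=\Phi|_{C_0}$. Then some chart agrees with $\Phi$ on $-\So$ and with $s$ on $\So$.
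\end{lem}

\begin{proof}
Let $D\subseteq-\So$ and $D'\subseteq\So$ be chambers. No wall separates $C_0$ from both of them, so some minimal gallery from $D$ to $D'$ passes through $C_0$. The combined map sends it to a gallery of reduced type. It thus preserves Weyl distances, and (B2) applies.
\end{proof}

\subsection{Generic Apartments at Infinity}

Charts and sectors are said to converge if they eventually agree on every bounded set. The bijection $\omega\mapsto s_{x,\omega}$ gives $\Omega$ its usual cone topology, which does not depend on $x$; compare \cite[Section~6]{GKVW}. The maps $\Phi\mapsto\Phi[w]$ are continuous.

\begin{lem}\label{lem:perturb}
Let $\Phi$ be a chart.
\begin{enumerate}[(i)]
\item Let $w\in W_0$ and $i\in I$. There are charts $\Phi'$ arbitrarily close to $\Phi$ such that $\Phi'[w]$ is different from and $i$-adjacent to $\Phi[w]$, while $\Phi'[wv]=\Phi[wv]$ whenever $\ell(\tau_iv)<\ell(v)$.
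\item For $\omega$ near $\Phi[1]$ there are charts $\Phi_\omega$ with $\Phi_\omega[1]=\omega$ and $\Phi_\omega[w_0]=\Phi[w_0]$, such that $\Phi_\omega\to\Phi$ as $\omega\to\Phi[1]$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Replacing $\Phi$ by $\Phi\circ w$, assume $w=1$. Apply Lemma~\ref{lem:count}(iii) to $\{x_i\le m\}$ with $m$ large, and note that $v\So\subseteq\{x_i\le0\}$ if $\ell(\tau_iv)<\ell(v)$.

(ii) Apply Lemma~\ref{lem:glue} to $s_{\Phi(0),\omega}$. If this sector agrees with $\Phi$ at $m\rho$, then the new chart agrees with $\Phi$ on $[-m,m]^n$.
\end{proof}

Fix $\eta\in\Omega$. For $\omega$ opposite to $\eta$ choose a chart with $\Phi[1]=\omega$ and $\Phi[w_0]=\eta$, and put
\[
\pi_i(\omega)=\Phi[\tau_iw_0].
\]
This is the projection of $\omega$ onto the panel of $\eta$ that is opposite to the $i$-panel of $\omega$. Projections between opposite panels are bijective. Hence $\pi_i$ separates distinct $i$-adjacent chambers opposite to $\eta$. By Lemma~\ref{lem:perturb}(ii), the chambers opposite to $\eta$ form an open set on which $\pi_i$ is continuous.

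\begin{prop}\label{prop:generic}
For every $\eta\in\Omega$ there is a chart $\Phi$ such that all $\Phi[w]$ are opposite to $\eta$, and for every $w\ne1$ there is an $i$ with $\pi_i(\Phi[w])\ne\pi_i(\Phi[1])$.
\end{prop}

\begin{proof}
Fix $w$. In a given nonempty open set of charts choose $\Phi$ so that $\Phi[w]$ has maximal gallery distance from $\eta$. If $\Phi[w]$ were not opposite to $\eta$, then in one of its panels all other chambers would be farther from $\eta$, contradicting Lemma~\ref{lem:perturb}(i). Intersecting over $w$, we see that the charts with the first property form an open dense set $O$.

For $w\ne1$ choose $i$ with $\ell(\tau_iw)<\ell(w)$. The condition $\pi_i(\Phi[w])\ne\pi_i(\Phi[1])$ is open in $O$. It is also dense, because Lemma~\ref{lem:perturb}(i) moves $\Phi[1]$ within its $i$-panel and keeps $\Phi[w]$ fixed. Intersect over $w$ once more.
\end{proof}

\section{Dynamics on the Space of Sectors}\label{sec:dyn}

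\subsection{Two Ultrametrics}

For $s,s'\in X$ with $s(0)=s'(0)$, let $\cE(s,s')\subseteq\So$ be the set where their lifts with a common base point agree. If $s(0)\ne s'(0)$, put $\cE(s,s')=\emptyset$. This is the set $\cE_0(s,s')$ of \cite{HKW}. If it is nonempty, it is cut out of $\So$ by half-spaces $\{\alpha\le m\}$ with $\alpha$ a positive root. It is therefore convex and \emph{decreasing}: with $y$ it contains every $x$ with $0\le x\le y$. We have $\cE(s,s')\cap\cE(s',s'')\subseteq\cE(s,s'')$, and
\begin{equation}\label{eq:shift}
\mu+\cE(\sigma_\mu s,\sigma_\mu s')=\cE(s,s')\cap(\mu+\So)\qquad\text{if }\mu\in\NN_0^n\cap\cE(s,s').
\end{equation}

\begin{defi}[Metrics and Germs]
For $r\in\{1,\infty\}$ we equip $X$ with the ultrametric $\vt^{k_r}$, where
\[
k_r(s,s')=\inf\{|\lambda|_r:\lambda\in\NN_0^n\setminus\cE(s,s')\}.
\]
The \emph{germ} of $s$ is $s|_{C_0}$, and $X_g$ denotes the set of sectors with germ $g$.
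\end{defi}

For $m\in\NN_0$ we have $k_1>m$ if and only if $m\varpi_i\in\cE$ for all $i$, and $k_\infty>m$ if and only if $m\rho\in\cE$. Both metrics define the same compact topology. By \eqref{eq:shift}, each $\sigma_\mu$ is continuous and locally injective. There are finitely many germs, and sectors with different germs satisfy $k_r\le1$.

\subsection{Inverse Branches}

The next lemma is a form of the pairing of preimages in \cite[Section~5.3]{HKW}.

\begin{lem}\label{lem:branch}
Let $g$ be a germ and $\mu\in\NN_0^n$. There are maps $b\colon X_g\to X$, called \emph{branches} of $\sigma_\mu$, such that for each $s\in X_g$ the sectors $bs$ enumerate $\sigma_\mu^{-1}(s)$ without repetition. Compositions of branches are branches, and for $s,s'\in X_g$ the following holds.
\begin{enumerate}[(i)]
\item $\cE(bs,bs')\cap(\mu+\So)=\mu+\cE(s,s')$. In particular, $bs$ and $bs'$ have the same germ.
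\item $\mu\notin\cE(bs,b's')$ if $b\ne b'$.
\item $k_r(bs,bs')\ge k_r(s,s')+\min_i\mu_i$.
\end{enumerate}
\end{lem}

\begin{proof}
Lift $g$ to $\Delta$, with base point $x$. Then $\omega\mapsto\pr\circ s_{x,\omega}$ identifies an open set $\Omega_g\subseteq\Omega$ with $X_g$. By unique lifting, the preimages of $\pr\circ s_{x,\omega}$ correspond bijectively to the extensions $t$ of $s_{x,\omega}$ to $\So-\mu$. Such an extension is determined by $y=t(-\mu)$, since $t(\,\cdot-\mu)=s_{y,\omega}$. By Lemma~\ref{lem:glue}, the set of vertices $y$ that occur is the same for all $\omega\in\Omega_g$. For each of them define
\[
b_y(\pr\circ s_{x,\omega})=\pr\circ s_{y,\omega}.
\]
The statement on compositions is clear, and (i) follows from \eqref{eq:shift}. If $\mu\in\cE(b_ys,b_{y'}s')$, then the deck transformation taking $y'$ to $y$ fixes $x$, so $y=y'$. This is (ii). Finally, (iii) follows from (i), because $\cE(bs,bs')$ is decreasing.
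\end{proof}

\subsection{Clusters}

\begin{defi}[Adjacent Sectors and Clusters]
Let $s,s'\in X_g$.
\begin{enumerate}[(a)]
\item We write $s\sim_is'$ if $\cE(s,s')$ contains the face $\{x_i=0\}$ of $\So$.
\item For $c\in\NN$ the pair $(s,s')$ is \emph{$c$-split} if there is an $i$ such that $\cE(bs,bs')\subseteq\{x_i<\mu_i+c\}$ for every $\mu$ and every branch $b$ of $\sigma_\mu$.
\item A \emph{cluster} is a family $(s_w)_{w\in W_0}$ in some $X_g$ such that $s_w\sim_is_{w\tau_i}$ for all $w$ and $i$, and such that for some $c$ all pairs $(s_1,s_w)$ with $w\ne1$ are $c$-split.
\end{enumerate}
\end{defi}

By (B4), $i$-adjacent chambers in $\Omega_g$ give sectors with $s\sim_is'$. By Lemma~\ref{lem:branch}(i), for every branch $b$ of $\sigma_\mu$,
\begin{equation}\label{eq:adjacent}
s\sim_is'\quad\Longrightarrow\quad bs\sim_ibs'\ \text{ and }\ k_r(bs,bs')>\mu_i.
\end{equation}
It follows that branches map clusters to clusters. The main goal of this section is the next proposition.

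\begin{prop}\label{prop:cluster}
For every germ $g$ there is a cluster in $X_g$.
\end{prop}

\begin{proof}
Let $\Psi$ be any chart and $\eta=\Psi[w_0]$. Take $\Phi$ from Proposition~\ref{prop:generic}. For each $w$ choose a chart $\Phi_w$ with $\Phi_w[1]=\Phi[w]$ and $\Phi_w[w_0]=\eta$. Sectors representing $\eta$ share a subsector. After composing the $\Phi_w$ with translations, we may thus assume by (B3) that they all agree with $\Psi$ on a translate of $-\So$.

Let $w\ne1$, and choose $i$ with $\pi_i(\Phi[w])\ne\pi_i(\Phi[1])$. The polyhedron $Y_w=\{\Phi_w=\Phi_1\}$ contains a translate of $-\So$, so the outer normals of its facets are positive roots. Positive roots that are not multiples of the $i$-th simple root are nonpositive on $-\tau_i\So$. If no facet were parallel to $\{x_i=0\}$, then $Y_w$ would contain a translate of $-\tau_i\So=\tau_iw_0\So$. This would give $\pi_i(\Phi[w])=\pi_i(\Phi[1])$. Hence there is a point $y$ near which $Y_w$ coincides with $\{x_i\le y_i\}$.

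For large $m$ the sectors $s_w=\pr\circ\,\Phi_w(\,\cdot-m\rho)$ all have the germ of $\pr\circ\,\Psi(\,\cdot-m\rho)$. They satisfy $s_w\sim_js_{w\tau_j}$ for all $j$, by (B4). Moreover, $y+m\rho$ is an interior point of $\So$. By Lemma~\ref{lem:branch}(i), for each branch $b$ of $\sigma_\mu$ the set $\cE(bs_1,bs_w)$ coincides with $\{x_i\le y_i+m+\mu_i\}$ near the point $y+m\rho+\mu$. Being convex, it is contained in this half-space. So $(s_w)$ is a cluster.

We have shown that for each $\Psi$ there is an $m$ such that the germ of $\pr\circ\,\Psi(\,\cdot-m\rho)$ carries a cluster. For fixed $m$ this condition on $\Psi$ is open and invariant under deck transformations. It persists when $m$ increases, because branches map clusters to clusters. The charts sending $0$ into a finite set of representatives of the vertices of $\cC$ form a compact set. Hence one $m$ works for all $\Psi$. Every germ arises from some $\Psi$ with this $m$.
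\end{proof}

\begin{lem}\label{lem:aperiodic}
For every $d\in\NN$ there are $t^1,\dots,t^d\in X$ such that $\sigma_\mu t^a=\sigma_{\mu'}t^{a'}$ holds only if $(a,\mu)=(a',\mu')$.
\end{lem}

\begin{proof}
For $(a,\mu)\ne(a',\mu')$ the equation defines a closed subset of $X^d$. By Baire's theorem it suffices to show that this set has empty interior. Choose $i\in I$, with $\mu_i\ne\mu_i'$ if $a=a'$. By Lemma~\ref{lem:count}(iii) we can replace $t^a$ by a sector $s$ with $\cE(s,t^a)=\So\cap\{x_i\le m\}$, for $m$ as large as we like. This moves the left side of the equation by the distance $\vt^{m+1-\mu_i}$. The right side stays fixed if $a\ne a'$, and moves by $\vt^{m+1-\mu'_i}$ if $a=a'$. In both cases the equation no longer holds.
\end{proof}

\section{Transfer Operators}\label{sec:transfer}

\subsection{Function Spaces}

Let $\cF^r_\vt$ be the Banach space of Lipschitz functions for the metric $\vt^{k_r}$. The space $V$ of functions of the germ takes the place of the space $F_1$ in \cite{HKW}. Put
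\[
[\varphi]_r=\sup\bigl\{\vt^{-k_r(s,s')}|\varphi(s)-\varphi(s')| : s\ne s'\text{ have the same germ}\bigr\}.
\]
Subtracting from $\varphi$, on each $X_g$, its value at one point of $X_g$ shows that $[\,\cdot\,]_r$ is equivalent to the quotient norm of $\cF^r_\vt/V$. We use it as the norm of this quotient. Since $\cL_\mu$ averages over the branches, Lemma~\ref{lem:branch} gives
\begin{equation}\label{eq:key}
\|\cL_\mu\varphi\|_\infty\le\|\varphi\|_\infty,\qquad[\cL_\mu\varphi]_r\le\vt^{\min_i\mu_i}[\varphi]_r.
\end{equation}
So $\cL_\mu$ is bounded on $\cF^r_\vt$ and preserves $V$.

\begin{rem}
Since $k_\infty\le k_1$, we have $\cF^1_\vt\subseteq\cF^\infty_\vt$. The sum of the simple roots is a root, so Lemma~\ref{lem:count}(iii) gives pairs with $k_1=m+1$ and $k_\infty=\lfloor m/n\rfloor+1$. For $n\ge2$ the functions $\vt^{k_\infty(s,\cdot)}$ then show that the two norms are not equivalent. The inclusion is thus strict, by the open mapping theorem.
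\end{rem}

We write $U_\mu\varphi=\varphi\circ\sigma_\mu$, so that $\cL_\mu(\psi\,U_\mu\varphi)=\varphi\,\cL_\mu\psi$ and $\cL_\mu U_\mu=1$.

\begin{defi}[Level]
A function $\varphi$ has \emph{$r$-level} $m\in\NN$ if $\varphi(s)=\varphi(s')$ whenever $k_r(s,s')>m$.
\end{defi}

By compactness, every locally constant function has some level. If $\varphi$ has $r$-level $m$, then \eqref{eq:shift} and Lemma~\ref{lem:branch}(iii) give
\begin{equation}\label{eq:level}
\begin{gathered}
[\varphi]_r\le2\vt^{-m}\|\varphi\|_\infty,\qquad\cL_{m\rho}\varphi\in V,\\
\cL_\mu\varphi\text{ has $r$-level }m,\qquad U_\mu\varphi\text{ has $r$-level }m+|\mu|_r.
\end{gathered}
\end{equation}

\subsection{Cancellation and Decay}

For $i\ne j$ the operators $\cL_i$ and $U_{\varpi_j}$ need not commute. The following two lemmas are our substitutes for such a relation.

\begin{lem}\label{lem:kill}
For every $H\subseteq I$ there is a function $G_H\colon X\to\CC$ of modulus one with the following properties.
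\begin{enumerate}[(i)]
\item $G_H(s)=G_H(s')$ if $\rho_H+C_0\subseteq\cE(s,s')$.
\item If $i\in H$ and $\nu\in\NN_0^n$ with $\nu_i=0$, then $\cL_iU_\nu G_H=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For each germ $g$ and $i\in I$ consider the chambers of $\cC$, other than $g(C_0)$, that contain the panel $g(C_0\cap\{x_i=0\})$. There are $q'\ge2$ of them. Label them bijectively by the $q'$-th roots of unity. The chamber $\varpi_i+\tau_iC_0$ lies in $\So$. Let $F_i(s)$ be the label of $s(\varpi_i+\tau_iC_0)$ with respect to the germ of $\sigma_{\varpi_i}s$.

The only wall separating $\varpi_i+\tau_iC_0$ from $\varpi_i+C_0$ is $\{x_i=1\}$, and the former chamber lies below it. So if $\cE(s,s')$ contains the latter chamber, it contains both, and $F_i(s)=F_i(s')$.

Let $\nu_i=0$. Then $\cL_iU_\nu F_i(s)$ is the average, over all extensions $t$ of a lift of $s$ to $\So-\varpi_i$, of the label of $\pr\circ\,t(\nu+\tau_iC_0)$ with respect to the germ of $\sigma_\nu s$. Apply Lemma~\ref{lem:count}(i) and (ii) with $Y=\So$, $D_0=\nu+C_0$ and $D=\nu+\tau_iC_0$. It shows that all labels occur equally often. Hence $\cL_iU_\nu F_i=0$.

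Now put $G_H=\prod_{j\in H}U_{\rho_H-\varpi_j}F_j$. Property (i) follows from \eqref{eq:shift}. In the situation of (ii), the factors of $U_\nu G_H$ with $j\ne i$ are functions of $\sigma_{\varpi_i}s$ and can be pulled out of $\cL_i$. The remaining factor is annihilated by $\cL_i$.
\end{proof}

\begin{lem}\label{lem:decay}
Let $\mu,\mu'\in\NN_0^n$, and suppose that $\sigma_\mu$ is injective on $B\subseteq X$. Then
\[
\cL_\mu U_{\mu'}1_B\le q^{-|(\mu'-\mu)^-|_1}.
\]
\end{lem}

\begin{proof}
Put $\nu=\mu'-\mu$. The value at $s$ is the proportion of the extensions $t$ of a lift of $s$ to $\So-\mu$ for which $u=\pr\circ\,t(\,\cdot+\nu)$ lies in $B$. Since $\sigma_\mu u=\sigma_{\mu'}s$, at most one $u\in B$ can occur. By unique lifting it determines $t$ on $\So+\nu$, and hence on the hull of $\So\cup(\So+\nu)$. The $|\nu^-|_1$ walls $\{x_i=-m\}$, with integers $0\le m<\nu_i^-$, meet the interior of this hull but not that of $\So$. Lemma~\ref{lem:count}(ii) gives the bound.
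\end{proof}

\subsection{Joint Eigenfunctions}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
(i) Let $\varphi\in\cF^r_\vt$ be annihilated by a power of each $\cL_i-z_i$, and let $s\sim_is'$. The sequence $\cL_i^m\varphi(s)-\cL_i^m\varphi(s')$ equals $z_i^m$ times a polynomial in $m$. By \eqref{eq:adjacent} it is $O(\vt^m)$. Since $|z_i|>\vt$, the polynomial vanishes, so $\varphi(s)=\varphi(s')$.

We claim that $\varphi$ is locally constant. Regard $\varphi|_{X_g}$ as a function on the open set $\Omega_g$. We have just seen that it is constant along galleries contained in $\Omega_g$. Let $\omega\in\Omega_g$. By Lemma~\ref{lem:perturb}(i), no chamber is isolated in any of its panels. So there is a gallery in $\Omega_g$ that starts at $\omega$ and whose type is a reduced word for $w_0$. It ends at a chamber $\eta$ opposite to $\omega$, and it lies in the apartment of a chart $\Phi$ with $\Phi[1]=\omega$ and $\Phi[w_0]=\eta$. For $\omega'$ close to $\omega$, take the chart $\Phi_{\omega'}$ of Lemma~\ref{lem:perturb}(ii). The corresponding gallery in its apartment still lies in $\Omega_g$ and joins $\omega'$ to $\eta$. Hence $\varphi(\omega')=\varphi(\eta)=\varphi(\omega)$, proving the claim.

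By \eqref{eq:level}, $\cL_{m\rho}\varphi\in V$ for some $m$. The functions $\cL_\mu\varphi$ span a finite-dimensional space on which $\cL_\rho$ is invertible. So $\varphi$ is obtained by applying a polynomial in $\cL_\rho$ to $\cL_{m\rho}\varphi$, and $\varphi\in V$.

(ii) For a locally constant $h$ put $\psi=G_I\cdot U_\rho h$. By Lemma~\ref{lem:kill}, $\cL_iU_\mu\psi=0$ if $\mu_i=0$, while $\cL_iU_\mu\psi=U_{\mu-\varpi_i}\psi$ otherwise. By \eqref{eq:level} the series
\[
\varphi=\sum_{\mu\in\NN_0^n}z^\mu U_\mu\psi
\]
converges in $\cF^1_\vt$, and it satisfies $\cL_i\varphi=z_i\varphi$ for all $i$. The map $h\mapsto\varphi$ is injective, because $\prod_i(1-z_iU_{\varpi_i})\varphi=\psi$. Since $X$ is infinite, the joint eigenspace has infinite dimension.
\end{proof}

\subsection{Test Functions}\label{subsec:test}

Fix one cluster for each germ and an integer $c$ that works for all of them. Fix $d\in\NN$ and sectors $t^1,\dots,t^d$ as in Lemma~\ref{lem:aperiodic}. The construction depends on subsets $J\ne\emptyset$ and $H$ of $I$, on $N\in\NN$, on $\kappa^0\in\NN_0^n$, and on a large integer $K$ that is always chosen last. Put
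\[
H'=I\setminus H,\qquad\lambda=N\rho_{H'},\qquad\kappa=K\rho+\kappa^0,\qquad\gamma=\kappa+\lambda+c\rho.
\]

Take the cluster fixed for the germ of $\sigma_\kappa t^a$ and apply the branch of $\sigma_\kappa$ that sends $\sigma_\kappa t^a$ to $t^a$. Call the resulting cluster $(t^a_w)_{w\in W_0}$. With $W_J$ the subgroup generated by the $\tau_i$, $i\in J$, define
\[
\Lambda^a(\varphi)=\sum_{w\in W_J}(-1)^{\ell(w)}\,\cL_{\rho_H}\bigl(\overline{G_H}\,\varphi\bigr)(t^a_w).
\]
Let $h^a$ be the indicator function of the set of those $s$ for which some $u\in\sigma_\lambda^{-1}(t^a_1)$ satisfies $\gamma_i\varpi_i\in\cE(s,u)$ for all $i$. Put $\psi^a=U_\lambda G_H\cdot U_{\rho_H}h^a$. For $\nu\in\ZZ^n$ with $\nu\le N\rho$ define
\[
\psi^a_\nu=\begin{cases}\cL_{\lambda-\nu_{H'}}U_{\nu_H}\psi^a&\text{if }\nu_H\ge0,\\0&\text{otherwise.}\end{cases}
\]

\begin{prop}\label{prop:test}
For all $\mu\in\NN_0^n$ the following holds.
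\begin{enumerate}[(i)]
\item $\cL_\mu\psi^a_\nu=\psi^a_{\nu-\mu}$.
\item For $i\in J$ we have $|\Lambda^a(\cL_\mu\varphi)|\le|W_0|\,\vt^{\kappa_i+\mu_i}[\varphi]_r$. The left side vanishes if $\varphi$ has $r$-level $\kappa_i+\mu_i$.
\end{enumerate}
For fixed $\nu$ and all sufficiently large $K$, the following also holds.
\begin{enumerate}[(i),start=3]
\item $\Lambda^a(\psi^{a'}_\nu)=\delta_{aa'}\delta_{\nu0}$.
\item $\|\psi^a_\nu\|_\infty\le q^{-|\nu^-|_1}$.
\item $\psi^a_\nu$ has $r$-level $l(\nu)+c+n$, where
\[
l(\nu)=\begin{cases}|\kappa+\nu|_\infty&\text{if }(r,H)=(\infty,I)\text{ or }(r,H)=(1,\emptyset),\\|\kappa+\lambda|_\infty+|\nu_H|_1&\text{if }r=1\text{ and }H\ne\emptyset.\end{cases}
\]
\end{enumerate}
In these cases, with $C=2\vt^{-c-n}$, it follows that
\begin{equation}\label{eq:norm}
[\psi^a_\nu]_r\le C\,\vt^{-l(\nu)}q^{-|\nu^-|_1}.
\end{equation}
\end{prop}

\begin{proof}
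(i) It suffices to treat $\mu=\varpi_i$. The only case that is not immediate is $i\in H$, $\nu_H\ge0$ and $\nu_i=0$. There $U_{\nu_H+\rho_H}h^a$ can be pulled out of $\cL_i$, and $\cL_iU_{\nu_H+\lambda}G_H=0$ by Lemma~\ref{lem:kill}(ii).

(ii) Let $(s_w)$ be the cluster from which $(t^a_w)$ was obtained. By Lemma~\ref{lem:kill}(i), $G_H$ is constant on the image of each branch of $\sigma_{\rho_H}$. So $\Lambda^a(\cL_\mu\varphi)$ is an average of unimodular multiples of sums $\sum_{w\in W_J}(-1)^{\ell(w)}\varphi(bs_w)$, where $b$ is a branch of $\sigma_{\kappa+\rho_H+\mu}$. Pair $w$ with $w\tau_i$ and use \eqref{eq:adjacent}.

(iii) As $K\to\infty$, the sectors $t^a_w$ converge to $t^a$, and the set $\sigma_\lambda(\operatorname{supp}h^a)$ shrinks to $t^a$. If $\Lambda^a(\psi^{a'}_\nu)\ne0$, then $\nu_H\ge0$ and there are $u\in X$ and $w$ with
\[
\sigma_{\rho_H+\lambda-\nu_{H'}}u=t^a_w,\qquad h^{a'}(\sigma_{\rho_H+\nu_H}u)=1.
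\]
If this happens for infinitely many $K$, compactness gives a sector $u$ with $\sigma_{\rho_H+\lambda-\nu_{H'}}u=t^a$ and $\sigma_{\rho_H+\lambda+\nu_H}u=t^{a'}$. Then $\sigma_{\rho_H+\lambda+\nu_H}t^a=\sigma_{\rho_H+\lambda-\nu_{H'}}t^{a'}$, which forces $a=a'$ and $\nu=0$.

In the remaining case $\psi^a_0=G_H\cdot\cL_\lambda U_{\rho_H}h^a$, so
\[
\Lambda^a(\psi^a_0)=\sum_{w\in W_J}(-1)^{\ell(w)}\cL_\lambda h^a(t^a_w).
\]
The term $w=1$ equals $1$. Suppose that $h^a(bt^a_w)=1$ for some $w\ne1$ and some branch $b$ of $\sigma_\lambda$. Then $\cE(bt^a_w,b't^a_1)$ contains all $\gamma_i\varpi_i$, for some branch $b'$. For large $K$ it therefore contains $\lambda$, and $b=b'$ by Lemma~\ref{lem:branch}(ii). But $(s_1,s_w)$ is $c$-split, so $\cE(bt^a_w,bt^a_1)\subseteq\{x_i<\gamma_i\}$ for some $i$. This is a contradiction, and all terms with $w\ne1$ vanish.

(iv) Let $\nu_H\ge0$, and let $B$ be a neighborhood of $t^a$ on which $\sigma_{\lambda-\nu_{H'}}$ is injective. For large $K$ we have $h^a\le U_\lambda1_B$, so
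\[
|\psi^a_\nu|\le\cL_{\lambda-\nu_{H'}}U_{\lambda+\nu_H+\rho_H}1_B.
\]
Apply Lemma~\ref{lem:decay} and note that $(\nu+\rho_H)^-=\nu^-$.

(v) We have $h^a(s)=h^a(s')$ whenever $\cE(s,s')$ contains all $\gamma_i\varpi_i$.

Let $(r,H)=(\infty,I)$ and $\nu\ge0$. Then $\lambda=0$, and $\psi^a_\nu(s)=\psi^a_\nu(s')$ as soon as $\gamma+\rho+\nu\in\cE(s,s')$. This gives the level $|\kappa+\nu|_\infty+c+1$.

Let $(r,H)=(1,\emptyset)$, so that $\psi^a_\nu=\cL_{\lambda-\nu}h^a$, and take $K$ so large that $\kappa+\nu\ge0$. If $k_1(s,s')>|\kappa+\nu|_\infty+c$, then $s,s'$ have the same germ and $\cE(s,s')$ contains all $(\kappa_i+\nu_i+c)\varpi_i$. By Lemma~\ref{lem:branch}(i), $\cE(bs,bs')$ then contains all $\gamma_i\varpi_i$, for every branch $b$ of $\sigma_{\lambda-\nu}$. So $\psi^a_\nu(s)=\psi^a_\nu(s')$.

In the last case, $h^a$ has $1$-level $|\gamma|_\infty$, and $U_\lambda G_H$ has a level independent of $K$. The claim follows from \eqref{eq:level}, as does \eqref{eq:norm}.
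\end{proof}

\section{Joint Spectra}\label{sec:joint}

\subsection{Koszul Complexes}

Let $T_1,\dots,T_n$ be commuting bounded operators on a Banach space. A \emph{$p$-cochain} is a family $f=(f_A)$ of vectors indexed by the subsets $A\subseteq I$ with $|A|=p$, normed by $\max_A\|f_A\|$. The Koszul differential is
\[
(\partial f)_A=\sum_{i\in A}\epsilon(i,A)\,T_if_{A\setminus\{i\}},\qquad\epsilon(i,A)=(-1)^{\#\{j\in A:\,j<i\}}.
\]
Multiplying the $T_i$ by nonzero scalars gives an isomorphic complex.

\begin{defi}[Taylor Spectra]
Take $T_i=\cL_i-z_i$. The point $z$ lies in $\sT(\cL)$ if some cohomology group is nonzero, and in $\sE(\cL)$ if some cohomology group has infinite dimension.
\end{defi}

We use three standard facts. Every element of the ideal generated by the $T_i$ in the algebra $\CC[T_1,\dots,T_n]$ acts as zero on cohomology \cite[Lemma~2.2.4]{EP96}. On a finite-dimensional space the Taylor spectrum is the set of joint eigenvalues (see \cite[Section~3]{BGHW}). The essential Taylor spectrum is closed \cite[Section~34]{Mul07}.

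\begin{prop}[cf.\ \cite{HKW}]\label{prop:upper}
On $\cF^r_\vt$ we have $\sE(\cL)\subseteq D_\vt$ and $\sT(\cL)\subseteq D_\vt\cup\cR$. The essential Taylor spectra on $\cF^r_\vt$ and on $\cF^r_\vt/V$ coincide.
\end{prop}

\begin{proof}
Let $z\notin D_\vt$. By \eqref{eq:key}, one of the operators $\cL_i-z_i$ or $\cL_\rho-z^\rho$ is invertible on $\cF^r_\vt/V$. It acts as zero on cohomology, so the Koszul complex of the quotient is exact. All claims now follow from the long exact sequence associated with $0\to V\to\cF^r_\vt\to\cF^r_\vt/V\to0$.
\end{proof}

Our lower bounds rest on the following test.

\begin{lem}\label{lem:criterion}
Suppose that all cohomology groups of a Koszul complex are finite-dimensional, and let $d>\dim H^p$. Then there is $\varepsilon>0$ with the following property. If $p$-cochains $f^1,\dots,f^d$ and bounded functionals $\Theta^1,\dots,\Theta^d$ on $p$-cochains satisfy $\Theta^a(f^{a'})=\delta_{aa'}$, then
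\[
\max_{a,a'}\bigl(\|\Theta^a\|\,\|\partial f^{a'}\|+\|\Theta^a\circ\partial\|\,\|f^{a'}\|\bigr)\ge\varepsilon.
\]
\end{lem}

\begin{proof}
The range of each differential has finite codimension in a closed subspace, so it is closed. By the open mapping theorem there are $g^a$ with $\partial g^a=\partial f^a$ and $\|g^a\|\le C\|\partial f^a\|$. The classes of the cocycles $f^a-g^a$ are linearly dependent. So $\sum_ac_a(f^a-g^a)=\partial u$ for scalars with $\max_a|c_a|=1$, and we can choose $u$ with $\|u\|\le C'\max_a\|f^a\|$. The constants depend only on the complex and on $d$. Apply $\Theta^a$ for an index with $|c_a|=1$.
\end{proof}

\subsection{Lower Bounds for the Essential Spectrum}

Throughout this subsection $0<|z_i|<1$ for all $i$, and we work on $\cF^r_\vt/V$. By Proposition~\ref{prop:test}(ii), the $\Lambda^a$ are bounded functionals on this space. We normalize
\[
\cN_\mu=z^{-\mu}\cL_\mu,\qquad T_i=1-\cN_{\varpi_i},\qquad e^a_\nu=z^\nu\psi^a_\nu,
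\]
so that $\cN_\mu e^a_\nu=e^a_{\nu-\mu}$. For $A\subseteq I$ we put $R^a_A=\sum_{\mu\in\NN_0^A}\Lambda^a\circ\cN_\mu$, provided the series converges absolutely. In that case
\begin{equation}\label{eq:telescope}
R^a_A\circ T_j=R^a_{A\setminus\{j\}}\qquad\text{for }j\in A.
\end{equation}
In both proofs below we assume $z\notin\sE(\cL)$ and choose $d$ larger than the dimensions of all cohomology groups. Constants $C$ do not depend on $N$ or $K$.

\begin{prop}\label{prop:first}
Let $J\subseteq I$ satisfy $|z^{\rho_J}|<\vt<|z^{\rho_A}|$ for all $A\subsetneq J$. Then $z\in\sE(\cL)$ in each of the following cases:
\begin{enumerate}[(a)]
\item $r=\infty$;
\item $r=1$, and $|z_j|>1/q$ for all $j$;
\item $r=1$, $|J|=1$, and every $j$ satisfies $|z_j|<\vt$ or $|z_j|>1/q$;
\item $r=1$ and $J=I$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the construction of Section~\ref{subsec:test} with $\kappa^0=2N\rho_J$. We take $H=I$ in case (a), $H=\emptyset$ in cases (b) and (d), and $H=\{j:|z_j|<\vt\}$ in case (c). We work in degree $p=|J|-1$.

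\emph{The functionals.} For $A\subsetneq J$ and $\mu\in\NN_0^A$, Proposition~\ref{prop:test}(ii) gives
\[
\|\Lambda^a\circ\cN_\mu\|\le C\vt^{K+2N}\bigl(\vt/|z^{\rho_A}|\bigr)^{|\mu|_\infty}.
\]
Hence $R^a_A$ is defined, and we can put
\[
\Theta^a(f)=\sum_{i\in J}\epsilon(i,J)\,R^a_{J\setminus\{i\}}(f_{J\setminus\{i\}}).
\]
When $f$ is a coboundary, \eqref{eq:telescope} shows that the terms cancel in pairs. Therefore
\begin{equation}\label{eq:theta}
\Theta^a\circ\partial=0,\qquad\|\Theta^a\|\le C\vt^{K+2N}.
\end{equation}

\emph{The cochains.} To a function $\varphi$ we attach the $p$-cochain $f$ with components
\[
f_{J\setminus\{i\}}=\epsilon(i,J)\Bigl(\prod_{j\in J,\,j<i}\cN_{\varpi_j}\Bigr)\varphi\qquad(i\in J),
\]
all other components being zero. Then $(\partial f)_J=(1-\cN_{\rho_J})\varphi$. Every other nonzero component of $\partial f$ is a fixed bounded operator applied to some $T_j\varphi$ with $j\notin J$. Thus
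\begin{equation}\label{eq:df}
\|\partial f\|\le C\Bigl([(1-\cN_{\rho_J})\varphi]_r+\sum_{j\notin J}[T_j\varphi]_r\Bigr).
\end{equation}
Let $\mathcal B=\{\mu\in\NN_0^J:\min_{j\in J}\mu_j=0\}$. Sorting its elements by the first index in $J$ at which they vanish gives
\begin{equation}\label{eq:pair}
\Theta^a(f)=\sum_{\mu\in\mathcal B}\Lambda^a(\cN_\mu\varphi).
\end{equation}

\emph{Cases (a), (b) and (c).} Let $Z$ be the set of $\nu\in\ZZ^n\cap[-N,N]^n$ whose coordinates in $J$ have a common value, which we call $m$. Let $f^a$ be the cochain attached to $\varphi^a=\sum_{\nu\in Z}e^a_\nu$.

By Proposition~\ref{prop:test}(v), $\varphi^a$ has level $K+N'$ with $N'$ independent of $K$. By part (ii), only the terms with $|\mu|_\infty<N'$ contribute to \eqref{eq:pair}. For large $K$, part (iii) applies to all of these finitely many terms. Since $\mathcal B\cap Z=\{0\}$, we obtain $\Theta^a(f^{a'})=\delta_{aa'}$.

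For $\nu\in Z$ we have $l(\nu)=K+2N+m$ in cases (a) and (b), and $l(\nu)=K+2N+|\nu_H|_1$ in case (c). By \eqref{eq:norm}, the quantity $\vt^{K+2N}[e^a_\nu]_r$ vanishes unless $\nu_H\ge0$. Otherwise it is at most $C$ times
\begin{align*}
&\bigl(|z^{\rho_J}|/\vt\bigr)^m\,q^{-m^-}\prod_{j\notin J}|z_j|^{\nu_j}q^{-\nu_j^-}&&\text{in cases (a) and (b),}\\
&\prod_{j\in H}\bigl(|z_j|/\vt\bigr)^{\nu_j}\prod_{j\notin H}|z_j|^{\nu_j}q^{-\nu_j^-}&&\text{in case (c).}
\end{align*}
In case (a) only $\nu\ge0$ occurs. In case (b) we have $1/q<|z^{\rho_J}|/\vt<1$, because $|z^{\rho_J}|>|z_j|\vt$ for $j\in J$. So in all three cases every factor decays exponentially on the range of its exponent. Hence there is $\xi<1$, depending only on $z$, $\vt$ and $q$, with
\[
\vt^{K+2N}[e^a_\nu]_r\le C\xi^{|\nu|_\infty}\qquad(\nu\in Z).
\]
The sums in \eqref{eq:df} telescope. What remains are terms $e^a_\nu$ with $|\nu|_\infty=N$ and the images of such terms under $\cN_{\rho_J}$ or $\cN_{\varpi_j}$. Together with \eqref{eq:theta} this gives $\|\Theta^a\|\,\|\partial f^{a'}\|\le CN^n\xi^N$. Choosing first $N$ and then $K$ large contradicts Lemma~\ref{lem:criterion}.

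\emph{Case (d).} Let $f^a$ be attached to $\varphi^a=\sum_{m\ge0}\cN_{m\rho}\,e^a_{N\rho}$. By \eqref{eq:level} this is a finite sum in $\cF^1_\vt/V$. We need no bound on its norm, since $\Theta^a\circ\partial=0$. Every element of $\NN_0^n$ is uniquely of the form $\mu+m\rho$ with $\mu\in\mathcal B$ and $m\ge0$. So \eqref{eq:pair} reads
\[
\Theta^a(f^{a'})=\sum_{\mu\in\NN_0^n}\Lambda^a(\cN_\mu e^{a'}_{N\rho}).
\]
As before, only a finite set of $\mu$ independent of $K$ contributes, and the sum equals $\delta_{aa'}$ for large $K$. Finally, $(1-\cN_\rho)\varphi^a=e^a_{N\rho}$ and $l(N\rho)=K+3N$. Hence $\|\Theta^a\|\,\|\partial f^{a'}\|\le C(|z^\rho|/\vt)^N$, which again contradicts Lemma~\ref{lem:criterion}.
\end{proof}

In the second construction the functionals annihilate coboundaries only approximately.

\begin{prop}\label{prop:second}
Let $r=1$, $\emptyset\ne H\subseteq I$ and $H'=I\setminus H$. If $|z_i|<\vt$ for all $i\in H$ and $|z^{\rho_{H'}}|>\vt$, then $z\in\sE(\cL)$.
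\end{prop}

\begin{proof}
Use Section~\ref{subsec:test} with $J=I$ and $\kappa^0=N\rho_H$, and work in degree $p=|H'|$. Choose $\xi<1$ with $|z_i|/\vt\le\xi$ for $i\in H$ and $|z_j|\le\xi$ for $j\in H'$. Put $S=\vt^{K+N}|z^\lambda|^{-1}$.

For $A\subseteq H'$ we have $\vt<|z^{\rho_A}|\le1$. So Proposition~\ref{prop:test}(ii) gives
\[
\|R^a_A\|\le C\sum_{m\ge0}(m+1)^n\,|z^{\rho_A}|^{-m}\,\vt^{K+\max(N,m)}\le CN^{n+1}\vt^{K+N}|z^{\rho_A}|^{-N}.
\]
Define $\Theta^a(f)=R^a_{H'}(f_{H'})$. By \eqref{eq:telescope},
\[
\|\Theta^a\|\le CN^{n+1}S,\qquad\|\Theta^a\circ\partial\|\le CN^{n+1}\xi^NS.
\]

Let $f^a$ have the single nonzero component $f^a_{H'}=\sum_\nu e^a_{\lambda+\nu}$, where the sum runs over $\nu\in\NN_0^H$ with $|\nu|_\infty\le N$. By \eqref{eq:norm} we have $[e^a_{\lambda+\nu}]_1\le C\xi^{|\nu|_1}S^{-1}$. For $i\in H$, applying $T_i$ to the sum leaves only the terms with $\nu_i=N$. Hence
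\[
\|f^a\|\le CS^{-1},\qquad\|\partial f^a\|\le C\xi^NS^{-1}.
\]

The pairing is $\Theta^a(f^{a'})=\sum_\nu\sum_{\mu\in\NN_0^{H'}}\Lambda^a(e^{a'}_{\lambda+\nu-\mu})$. By Proposition~\ref{prop:test}(ii) and (v), only a finite set of $\mu$ independent of $K$ contributes. By part (iii) the pairing equals $\delta_{aa'}$ for large $K$. The expression in Lemma~\ref{lem:criterion} is at most $CN^{n+1}\xi^N$, which is a contradiction for large $N$.
\end{proof}

\subsection{Points of Finite Multiplicity}

It remains to exclude non-essential points of the Taylor spectrum outside $\cR$. By Proposition~\ref{prop:upper}, this is only needed when $\sE(\cL)$ is not known to fill $D_\vt$.

\begin{prop}\label{prop:finite}
If $z\notin\sE(\cL)$, then the Koszul complex of $\cL-z$ on $\cF^r_\vt/V$ is exact.
\end{prop}

\begin{proof}
Put $\overline\cF=\cF^r_\vt/V$, and let $\overline\cF_m$ be the finite-dimensional invariant subspace of classes of functions of $r$-level $m$. Let $\overline\cF_0$ be the closure of $\bigcup_{m\ge1}\overline\cF_m$. The little Lipschitz space $\overline\cF_0$ has bidual $\overline\cF$. We recall the argument.

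The sets $X_g$ and the classes of the relations $k_r>m$, $m\ge1$, form a sequence of finer and finer partitions. Choose a point in each class, in such a way that a chosen point remains chosen in all finer partitions. Whenever a new point appears at stage $m$, record $\vt^{-m}$ times the difference between the values of $\varphi$ at this point and at the point chosen in the parent class. Telescoping shows that these coordinates give an isomorphism $\overline\cF\cong\ell^\infty$, under which $\overline\cF_0$ corresponds to $c_0$. On bounded sets, weak-$*$ convergence means pointwise convergence of the representatives vanishing at the points chosen in the $X_g$. So the $\cL_i$ are weak-$*$ continuous on bounded sets, and they are the biduals of their restrictions to $c_0$.

The Koszul complex on $\overline\cF$ is thus the bidual of the one on $\overline\cF_0$. Its differentials have closed range, and by the closed range theorem so do those on $\overline\cF_0$. Hence $H^p(\overline\cF)=H^p(\overline\cF_0)^{**}$. As these spaces are finite-dimensional, the inclusion induces an isomorphism $H^p(\overline\cF_0)\cong H^p(\overline\cF)$. In other words, the Koszul complex of $\overline\cF/\overline\cF_0$ is exact.

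We show that $H^p(\overline\cF_0)=0$ if $z\notin D_\vt$ or if $\sE(\cL)=D_\vt$. In the first case this follows from the proof of Proposition~\ref{prop:upper}, and the second case reduces to the first. This proves the proposition in cases (i)--(iii) of Theorem~\ref{thm:main}, and for $z\notin D_\vt$ in general.
\end{proof}

\begin{rem}[Scope]\label{rem:scope}
The argument just given does \emph{not} cover points $z\in D_\vt\setminus\sE(\cL)$. Such points can exist only on $\cF^1_\vt$ with $n\ge3$ and $\vt<1/q$, and only in $D_\vt\setminus E_\vt$. Accordingly, Proposition~\ref{prop:finite} and the identity $\sT(\cL)=\sE(\cL)\cup\cR$ in the last sentence of Theorem~\ref{thm:main} are asserted in that case only outside $D_\vt\setminus E_\vt$. What we prove there is precisely
\begin{equation}\label{eq:sandwich}
E_\vt\subseteq\sE(\cL)\subseteq D_\vt,\qquad E_\vt\cup\cR\subseteq\sT(\cL)\subseteq D_\vt\cup\cR.
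\end{equation}
No other result of this paper uses Proposition~\ref{prop:finite}.
\end{rem}

\subsection{Application to Transfer Operators}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove \eqref{eq:main} in cases (i)--(iii), and the last sentence in the form \eqref{eq:sandwich}. Joint eigenvalues belong to the Taylor spectrum, so $\cR\subseteq\sT(\cL)$. In view of Proposition~\ref{prop:upper}, only the lower bounds for the closed set $\sE(\cL)$ remain.

Consider the points with $0<|z_i|<1$ for all $i$, with $|z^\rho|<\vt$, and with $|z^{\rho_A}|\ne\vt$ for all $A\subseteq I$. They are dense in $D_\vt$. For such a point, any minimal set $J$ with $|z^{\rho_J}|<\vt$ satisfies the hypothesis of Proposition~\ref{prop:first}. Case (a) of that proposition proves (iii).

Now let $r=1$ and $\vt\ge1/q$. If all $|z_j|>\vt$, then case (b) applies. Otherwise some $|z_i|<\vt$, and case (c) applies with $J=\{i\}$. This proves (ii).

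Finally let $r=1$, let $\vt$ be arbitrary, and let $z\in E_\vt$. Put $H=\{i:|z_i|\le\vt\}$, and write $|z_j|=\vt^{u_j}$ with $u_j\ge0$ for $j\notin H$.
\begin{itemize}
\item If $H\ne\emptyset$, then $\sum_{j\notin H}u_j\le1$. Move each $u_j$ slightly towards $1/(2n)$, by a common convex combination, and move the $z_i$ with $i\in H$ into $0<|z_i|<\vt$. This exhibits $z$ as a limit of points covered by Proposition~\ref{prop:second}.
\item If $H=\emptyset$, then $\sum_ju_j\ge1$ and $\sum_{j\ne i}u_j\le1$ for all $i$. Moving $u$ towards the point with all coordinates $1/(n-\frac12)$ makes all these inequalities strict and all $u_j$ positive. So $z$ is a limit of points covered by Proposition~\ref{prop:first}(d).
\end{itemize}
Hence $E_\vt\subseteq\sE(\cL)$. For $n\le2$ a proper subset of $I$ has at most one element, so $E_\vt=D_\vt$. This proves (i).
\end{proof}

\begin{cor}\label{cor:sharp}
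Let $n\ge2$. On both spaces and for every $\vt$, the set $\sT(\cL)\setminus\sP(\cL)$ has nonempty interior. It contains all but finitely many points of the torus $|z_1|=\dots=|z_n|=\vt^{1/n}$.
\end{cor}

\begin{proof}
The set $\{z\in E_\vt:\min_i|z_i|>\vt\}$ contains this torus. It also contains a neighborhood of the torus on which all $|z_i|=\vt^{1/(n-1/2)}$. It lies in $\sT(\cL)$ by \eqref{eq:sandwich}, and by Theorem~\ref{thm:point}(i) it meets $\sP(\cL)$ only in the finite set $\cR$.
\end{proof}

\begin{rem}
On the closed unit polydisc, the quantity $|\chi|$ of \cite{HKW} equals $|z_1\cdots z_n|$. The inclusion $\sT\subseteq\sP$ is proved in Section~7 of that paper for $|\chi|>\vt$, whereas its introduction states it for $|\chi|\ge\vt$. By Corollary~\ref{cor:sharp}, the strict inequality is necessary for every thick $\cC$ of rank at least two.
\end{rem}

For strongly dominant $\mu$, the essential spectral radius of $\cL_\mu$ is bounded by $\vt$ in \cite{HKW}. We can now give the exact answer in every rank.

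\begin{cor}\label{cor:single}
Let $\mu\in\NN_0^n\setminus\{0\}$. On both spaces and for every $\vt$, the operator $\cL_\mu-\zeta$ is Fredholm if and only if $|\zeta|>\vt^{\min_i\mu_i}$. In particular, $\cL_\mu$ is quasi-compact if and only if $\mu$ is strongly dominant.
\end{cor}

\begin{proof}
If $|\zeta|>\vt^{\min_i\mu_i}$, then $\cL_\mu-\zeta$ is invertible modulo $V$ by \eqref{eq:key}, and hence Fredholm.

Conversely, let $|\zeta|\le\vt^{\mu_i}$, where $\mu_i$ is the smallest coordinate of $\mu$. We claim that $\zeta=z^\mu$ for some $z\in E_\vt$. If $\mu_i>0$, choose $z_i$ with $z_i^{\mu_i}=\zeta$ and let all other coordinates be $1$. If $\mu_i=0$, put $z_i=0$, choose $j$ with $\mu_j>0$ and $z_j$ with $z_j^{\mu_j}=\zeta$, and let the remaining coordinates be $1$.

If $\cL_\mu-z^\mu$ were Fredholm, it would induce maps with finite-dimensional kernel on the Koszul cohomology at $z$. These maps are zero, so the cohomology would be finite-dimensional. This contradicts $E_\vt\subseteq\sE(\cL)$. The last statement follows because $\cL_\mu$ has spectral radius $1$.
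\end{proof}

\end{document}
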